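\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\jac}{\mathrm{jac}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\isomto}{\;\stackrel{\sim}{\longrightarrow}\;}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On the theorem of Chen and Edixhoven.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction, notation and statements.}

This note gives a short proof of Edixhoven's generalization
\cite[Theorem~1.3]{Edixhoven} of Chen's isogenies between jacobians of
modular curves. Both halves of that theorem are obtained at once, without
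characters or conjugacy classes, from the map
\[
f\otimes h\longmapsto f(x,y)\,h(x^q,y^q)
\]
on binary forms of degree $q-1$. This map is bijective onto the forms of
degree $q^2-1$ because integers have unique expansions in base~$q$.

Let $q$ be any prime power; the case treated in \cite{Edixhoven} is that of
an odd prime. Put $K=\FF_{q^2}$ and write $\bar z=z^q$ for $z$ in~$K$. The
group $G=\GL_2(\FF_q)$ acts on
\[
P=\PP^1(\FF_q)\qquad\text{and}\qquad P'=\PP^1(K).
\]
Choose $\tau$ in $P'-P$. Let $B$, $T$, $N$, $T'$ and $N'$ be the stabilizers
in $G$ of
\[
\infty,\qquad (0,\infty),\qquad \{0,\infty\},\qquad \tau,\qquad
\{\tau,\bar\tau\},
\]
respectively. Thus $B$ is the upper triangular group ($B_+$ in
\cite{Edixhoven}), $T$ is the diagonal torus, and $T'\cong K^*$ is a
non-split maximal torus; every such torus arises from some~$\tau$. The
normalizer of $T'$ is $N'$, and for $q>2$ that of $T$ is~$N$.

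When $q=p$ is prime, $G$ acts on the modular curve $X=X(p)_\QQ$ of full
level~$p$. Its quotients by $B$, $T$ and $N$ are $X_0(p)$, $X_0(p^2)$ and
$X_0(p^2)/\langle w_{p^2}\rangle$, and its quotients by $T'$ and $N'$ are
the non-split Cartan curves. Chen \cite{Chen1} related their jacobians.

\begin{theorem}[Chen]\label{thm:chen}
There are isogenies over $\QQ$
\begin{align*}
\jac(X/T)&\sim\jac(X/T')\times\jac(X/B)^2,\\
\jac(X/N)&\sim\jac(X/N')\times\jac(X/B).
\end{align*}
\end{theorem}

Chen used the trace formula and Faltings's isogeny theorem. Edixhoven
replaced these by a computation with the character table of~$G$. The simplest
earlier proof that I know is due to de Smit and Edixhoven \cite{dSE}, who
establish, for all $q$, isomorphisms of $\QQ[G]$-modules
\begin{align}
\QQ[G/T]\oplus\QQ^2&\cong\QQ[G/T']\oplus\QQ[G/B]^2,\label{eq:T}\\
\QQ[G/N]\oplus\QQ&\cong\QQ[G/N']\oplus\QQ[G/B].\label{eq:N}
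\end{align}
They use character theory, and the fact that each element of $G$ is conjugate
into $B$ or $T'$, to reduce to four comparisons of orbit decompositions, one
for each relation and each of these two subgroups. One can also evaluate the
permutation characters class by class; see the reference to Arsenault's
thesis in \cite{Chen2}, and \cite{DLM} for prime power levels. Proofs by
explicit correspondences, which give more and take more computation, are in
\cite{Chen2}, \cite{RW} and~\cite{CS}. In the proof below the map above
replaces all of these comparisons, and the relation for the normalizers needs
no argument of its own: it follows by taking invariants under an involution.

To state the main theorem, write $\pr_H=|H|^{-1}\sum_{h\in H}h\in\QQ[G]$ for
a subgroup $H$ of~$G$. Let $S$ be the Steinberg representation, consisting of
the functions $P\to\QQ$ with sum zero, so that $\QQ[G/B]\cong\QQ\oplus S$. As
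$G$ has two orbits on $P\times P$, the algebra $\End_G(\QQ\oplus S)$ has
dimension two, so $S$ is absolutely irreducible. Let $e$ be the central
idempotent of $\QQ[G]$ belonging to $S$; it is called $e_{\pi^-(1)}$
in~\cite{Edixhoven}. The next two statements are Proposition~1.2 and
Theorem~1.3 of that paper, now for arbitrary~$q$. The first is proved
in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:conj}
The idempotents $\pr_{N'}(1-\pr_G)$ and $\pr_B(1-\pr_G)$ are orthogonal, and
there exist units $u$ and $v$ of $\QQ[G]$ with
\begin{align*}
u\,\pr_{T'}(1-\pr_G)\,u^{-1}&=\pr_T(1-e)(1-\pr_G),\\
v\,(\pr_{N'}+\pr_B)(1-\pr_G)\,v^{-1}&=\pr_N(1-\pr_G).
\end{align*}
\end{proposition}

\begin{theorem}[Edixhoven]\label{thm:main}
Let $G$ act on an object $M$ of a $\QQ$-linear additive category that is
pseudoabelian, meaning that idempotents have images. Then any $u$ and $v$ as
in Proposition~\ref{prop:conj} induce isomorphisms
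\begin{align*}
\pr_{T'}(1-\pr_G)M&\isomto\pr_T(1-e)(1-\pr_G)M,\\
\pr_{N'}(1-\pr_G)M\oplus\pr_B(1-\pr_G)M&\isomto\pr_N(1-\pr_G)M.
\end{align*}
\end{theorem}

\begin{proof}
A unit $u$ of $\QQ[G]$ acts as an automorphism of $M$, and it carries the
image of an idempotent $a$ onto that of $uau^{-1}$. The image of a sum of two
orthogonal idempotents is the direct sum of their images.
\end{proof}

We prove (\ref{eq:T}) and (\ref{eq:N}) along the way, and
Theorem~\ref{thm:chen} follows from them in the usual manner. Namely, the
$G$-maps $\QQ[G/H_1]\to\QQ[G/H_2]$ correspond to the elements of
$\pr_{H_1}\QQ[G]\pr_{H_2}$, and these induce morphisms
$\pr_{H_2}M\to\pr_{H_1}M$, compatibly with sums and composition. So
(\ref{eq:T}) and (\ref{eq:N}) remain true with $\pr_HM$ in place of each
$\QQ[G/H]$. For $M=\jac(X)$, in the category of abelian varieties over $\QQ$
up to isogeny, one has $\pr_HM=\jac(X/H)$, and this vanishes for $H=G$.

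The ingredients of Section~\ref{sec:proof} are old. The description of the
coset spaces by means of $P\times P$ and $P'$ is that of~\cite{dSE}. The model
of the Steinberg module by forms of degree $q-1$ is classical, and our map is
an elementary case of Steinberg's tensor product theorem~\cite{Steinberg}.
That tensoring with the Steinberg module is related to induction from tori
is known from \cite[\S7]{DL}; see \cite{GJ} for explicit versions in
characteristic~$p$, and \cite{GG} for restrictions from $\GL_2$ of an
extension field. Lifting maps of permutation modules to characteristic zero
is standard (cf.~\cite{Scott}), and a determinant is already shown to be
non-zero by reduction modulo $p$ in the argument of Birch and Zagier
presented in~\cite{CS}. What I have not found elsewhere is the observation
that Steinberg's isomorphism, which turns the exchange of the two factors
into Frobenius, proves both of Chen's relations. None of the results just
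cited is used in the proof.

\section{Proof of Proposition~\ref{prop:conj}.}\label{sec:proof}

For a finite set $\Omega$ and a field $F$, let $F[\Omega]$ be the space of
functions $\Omega\to F$. Let $W=\{1,w\}$ be a group of order two, acting on
$P\times P$ by $w(a,b)=(b,a)$ and on $P'$ by $wz=\bar z$. Both actions commute
with that of~$G$. We also let $G\times W$ act on $P\times W$ factor by factor,
and on $W$ through its second factor. Groups act on functions only through
their arguments; in particular, $w$ acts $K$-linearly on $K[P']$.

\begin{proposition}\label{prop:key}
For $F=K$ and for $F=\QQ$ there is an isomorphism of representations of
$G\times W$:
\[
F[P\times P]\oplus F[W]\;\cong\;F[P']\oplus F[P\times W].
\]
\end{proposition}

\begin{proof}
For $r\in\{q,q^2\}$ let $V_r\subset K[x,y]$ be the space of forms of degree
$r-1$, with $G$ acting by substitution. These forms define functions on
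$\PP^1(\FF_r)$, since $\lambda^{r-1}=1$ for $\lambda$ in $\FF_r^*$. If $\ell$
is a non-zero linear form over $\FF_r$, then $1-\ell^{r-1}$ is the
characteristic function of the point where $\ell$ vanishes. So the
$G$-map $K\oplus V_r\to K[\PP^1(\FF_r)]$ is onto, and as both sides have
dimension $r+1$ we may identify
\[
K[P]=K\oplus V_q,\qquad K[P']=K\oplus V_{q^2}.
\]
Now consider
\[
\mu\colon V_q\otimes_K V_q\longrightarrow V_{q^2},\qquad
f\otimes h\longmapsto f(x,y)\,h(x^q,y^q).
\]
Label monomials by their degree in~$x$. Then $\mu$ sends the pair of
monomials $(i,j)$, where $0\le i,j<q$, to the monomial $i+qj$. Hence $\mu$ is
bijective. The value of $\mu(f\otimes h)$ at a vector $z\in K^2$ is
$f(z)h(\bar z)$. Therefore $\mu$ commutes with $G$, because
$\overline{gz}=g\bar z$, and with $w$, because replacing $z$ by $\bar z$
exchanges $f$ and~$h$. We obtain isomorphisms of representations of
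$G\times W$
\begin{align*}
K[P\times P]&=(K\oplus V_q)\otimes(K\oplus V_q)\\
&=\bigl(K\oplus (V_q\otimes V_q)\bigr)\oplus
\bigl((V_q\otimes K)\oplus(K\otimes V_q)\bigr)\\
&\cong K[P']\oplus\bigl(V_q\otimes K[W]\bigr).
\end{align*}
Adding $K[W]$ to both sides settles the case $F=K$, since
$(K\oplus V_q)\otimes K[W]=K[P\times W]$.

To pass to $\QQ$, write the assertion as $F[\Omega]\cong F[\Omega']$, with
$\Omega$ and $\Omega'$ two $(G\times W)$-sets of the same size. Over any
field, the equivariant maps are given by the matrices whose entries are
constant on the orbits in $\Omega'\times\Omega$. Take such a matrix with one
indeterminate for each orbit. Its determinant is a polynomial with
coefficients in~$\ZZ$. It takes a non-zero value over $K$, so it is not the
zero polynomial, so it takes a non-zero value over~$\QQ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
The group $G$ is doubly transitive on $P$, and $B$, acting by
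$z\mapsto az+b$, is transitive on $P'-P=K-\FF_q$. So as $G$-sets $P=G/B$ and
\begin{align*}
P\times P&=P\sqcup G/T,& P'&=P\sqcup G/T',\\
(P\times P)/W&=P\sqcup G/N,& P'/W&=P\sqcup G/N'.
\end{align*}
Take $F=\QQ$ in Proposition~\ref{prop:key}. Forgetting the action of $W$
gives~(\ref{eq:T}), and taking $W$-invariants gives~(\ref{eq:N}). In each case
we have cancelled one summand $\QQ[P]$, as we may because $R=\QQ[G]$ is
semisimple.

It remains to restate these relations in terms of idempotents. We have
$\QQ[G/H]\cong R\,\pr_H$ for every subgroup $H$. The element $c=1-\pr_G$ is a
central idempotent, with $c\,\QQ=0$ and $c\,\QQ[G/B]\cong S$. Multiplying
(\ref{eq:T}) and (\ref{eq:N}) by $c$ therefore gives
\begin{equation}\label{eq:ideals}
R\,\pr_Tc\cong R\,\pr_{T'}c\oplus S^2,\qquad
R\,\pr_Nc\cong R\,\pr_{N'}c\oplus R\,\pr_Bc.
\end{equation}
We saw that $B$ is transitive on $G/T'$, that is, $G=BT'=T'B$. So $T'$ is
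transitive on $P$, and $\Hom_R(R\,\pr_{T'},S)=S^{T'}=0$. Thus $e$ kills
$R\,\pr_{T'}$, and multiplying the first isomorphism of (\ref{eq:ideals}) by
$1-e$ gives
\[
R\,\pr_T(1-e)c\cong R\,\pr_{T'}c.
\]
Since $T'\subset N'$ we also have $G=BN'=N'B$, whence
$\pr_B\pr_{N'}=\pr_{N'}\pr_B=\pr_G$. So $\pr_{N'}c$ and $\pr_Bc$ are
orthogonal, their sum is an idempotent, and the second isomorphism of
(\ref{eq:ideals}) reads
\[
R\,\pr_Nc\cong R\,(\pr_{N'}+\pr_B)c.
\]
The following standard lemma now supplies $u$ and~$v$.
\end{proof}

\begin{lemma}
Let $a$ and $b$ be idempotents in a semisimple ring $R$ such that the left
modules $Ra$ and $Rb$ are isomorphic. Then $uau^{-1}=b$ for some unit $u$
of~$R$.
\end{lemma}

\begin{proof}
By cancellation, $R(1-a)\cong R(1-b)$. So some automorphism of the left module
$R$ maps $Rb$ to $Ra$ and $R(1-b)$ to $R(1-a)$. It is right multiplication by
a unit~$u$. Then $bu(1-a)=0$ and $(1-b)ua=0$, that is, $bu=bua=ua$.
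\end{proof}

\end{document}
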